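\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\eps{\varepsilon}
\newcommand\R{{\mathbf{R}}}
\newcommand\V{{\mathcal{V}}}
\newcommand\G{{\mathcal{G}}}
\newcommand\loc{{\operatorname{loc}}}
\newcommand\dist{{\operatorname{dist}}}
\newcommand\wto{\rightharpoonup}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[Generic scattering for mass-critical NLS]{Generic scattering at all masses for the focusing mass-critical non-linear Schr\"odinger equation with a real potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

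\begin{abstract}
We study the focusing mass-critical NLS $iu_t+\Delta u=-|u|^{4/d}u+Vu$ in any dimension $d\ge1$, with a real potential $V$ in the scale-invariant class $L^1_tC_0$. We show that the solution is global and scatters for an open dense set of pairs $(u_0,V)\in L^2_x\times L^1_tC_0$. Thus, once a generic and arbitrarily small potential is fixed, scattering holds for an open dense set of initial data, with no restriction on mass or symmetry. For the equation without potential, we show that any solution can be turned into a scattering one by $O(M(u_0))$ jumps of arbitrarily small $L^2_x$ size. Hence no Lyapunov stable set lies at positive distance from the scattering data. For $d\ge4$ we also show that Tao's semi-Strichartz continuation past blowup is a limit of global scattering solutions with potentials tending to zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The focusing mass-critical NLS}

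The subject of this paper is the large data behaviour of the initial value problem
\begin{equation}\label{nls}
\begin{split}
iu_t+\Delta u&=F(u)+Vu,\\
u(t_0)&=u_0\in L^2_x(\R^d),
\end{split}
\end{equation}
where $d\ge1$ and $F(z):=-|z|^{4/d}z$. The potential $V=V(t,x)$ belongs to the space $\V$ of real-valued elements of $L^1_t(\R;C_0(\R^d))$, with norm $\|V\|_\V:=\|V\|_{L^1_tL^\infty_x}$. We write $\V_c$ for the dense subspace of smooth compactly supported potentials. The mass $M(u):=\int|u|^2\,dx$ is conserved. Both the mass and $\|V\|_\V$ are unchanged by the scaling $u\mapsto\lambda^{d/2}u(\lambda^2t,\lambda x)$, $V\mapsto\lambda^2V(\lambda^2t,\lambda x)$. We call the case $V=0$ the \emph{unperturbed equation}.

Throughout, $p:=2(d+2)/d$. A \emph{solution} on an interval $I$ is a function in the Strichartz class $C^0_{t,\loc}L^2_x\cap L^p_{t,\loc}L^p_x(I\times\R^d)$ which obeys the Duhamel form of \eqref{nls}. Each $u_0$ has a unique maximal solution; see \cite{caz}. A solution \emph{scatters forward} if it exists on $[t_0,+\infty)$ and lies in $L^p_{t,x}$ there, in which case $e^{-it\Delta}u(t)$ converges in $L^2_x$ as $t\to+\infty$. Backward scattering is defined similarly, and a solution \emph{scatters} if it does both.

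\subsection{Blowup and its stability}

Consider the unperturbed equation, and let $Q$ be the positive radial decaying solution of $\Delta Q+Q^{1+4/d}=Q$. Solutions of mass less than $M(Q)$ scatter, by the theorem of Dodson \cite{dodson}; global existence for $H^1_x$ data is due to Weinstein \cite{weinstein}. Above this mass, every solution of negative energy and finite variance blows up \cite{glassey}.

How robust is blowup? For masses slightly above $M(Q)$ a good deal is known. The solutions of Bourgain and Wang \cite{bowa} are unstable \cite{mrs}. The log-log regime of Merle and Rapha\"el \cite{mr} is stable in $H^1_x$ \cite{raphael}. It is even stable in $H^s_x(\R^2)$ for every $s>0$, by work of Colliander and Rapha\"el \cite{cr}; see \cite{mmsz} for higher dimensions. Fan and Mendelson \cite{fm} showed that it survives certain random $L^2_x$ perturbations, and recorded the expectation that it does not survive general ones.

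At large mass the picture is much less complete. Kwak and Kwon \cite{kk} have excluded blowup at the self-similar rate, and Zhang \cite{zhang} has shown that an $H^1_x$ solution concentrates at only finitely many points. But the possible blowup profiles are not classified, and neither are the global solutions which fail to scatter.

A different response to blowup is to continue past it. For $d\ge4$, Tao \cite{tao} constructed a unique global \emph{semi-Strichartz solution} from every $u_0\in L^2_x$. He observed that it does not depend continuously on the data, and suggested that no solution class can be globally well-posed. He also raised the possibility that for \emph{generic} data it is the limit of viscous approximations.

\subsection{Generic scattering}

Our main result says that if the potential is counted among the data, then a generic solution, of any mass, has no singularities and no soliton component.

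\begin{theorem}[Generic global existence and scattering]\label{main}
Let $d\ge1$ and $t_0=0$. The set $\G$ of pairs $(u_0,V)$ for which the solution to \eqref{nls} is global and scatters is open and dense in $L^2_x(\R^d)\times\V$.

Consequently there is a dense $G_\delta$ subset of $\V$ such that, for each $V$ in this subset, the data $u_0$ which give scattering solutions form an open dense subset of $L^2_x(\R^d)$.
\end{theorem}

On $\G$ the solution depends continuously on $(u_0,V)$, uniformly in time (Lemma \ref{stab}). So for the potentials in the theorem, which include potentials of arbitrarily small norm, the focusing equation is globally well-posed on an open dense set of data.

\begin{remark}
Blowup can also be prevented, with high probability, by large non-conservative noise \cite{brz}. Here, by contrast, the equation remains Hamiltonian and conserves mass. Moreover a potential of norm $\eps$ changes the linear propagator by at most $\eps$ in operator norm, over all time. Theorem \ref{main} is closer in spirit to Christodoulou's instability theorem for naked singularities \cite{chr} and to Fursikov's generic solvability theorem for the forced Navier--Stokes equations \cite{fur}, though the methods are unrelated.
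\end{remark}

\begin{remark}
We do not prove that the particular potential $V=0$ belongs to the generic set. Our potentials depend on time and oscillate rapidly in space, and the proof gives no bound on their derivatives.
\end{remark}

\subsection{The unperturbed equation}

Theorem \ref{main} rests on an instability theorem which does apply to $V=0$. To state it we allow solutions to jump.

\begin{definition}[Chains]
Let $I$ be a closed interval with left endpoint $t_0$. Let $t_1<\dots<t_N$ be times in $I$ (possibly $t_1=t_0$), and let $f,g_1,\dots,g_N\in L^2_x$. A \emph{chain} on $I$ with data $f$ and jumps $g_k$ at the times $t_k$ is a function $v\in L^\infty_tL^2_x\cap L^p_{t,x}(I\times\R^d)$ such that
\begin{equation}\label{chain}
v(t)=e^{i(t-t_0)\Delta}f+\sum_{k\ge1:\,t_k\le t}e^{i(t-t_k)\Delta}g_k-i\int_{t_0}^te^{i(t-t')\Delta}(F(v)+Vv)(t')\,dt'.
\end{equation}
Its \emph{length} is $N$ and its \emph{size} is $\sum_k\|g_k\|_{L^2_x}$. If $I=[t_0,+\infty)$ we call it a \emph{scattering chain}.
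\end{definition}

Thus a chain is a solution between its jumps, and a scattering chain of length zero is a solution which scatters forward.

\begin{example}[The lens]\label{lens}
If $U$ solves the unperturbed equation and $b\in\R$, then so does the pseudoconformal transform
\begin{equation}\label{pc}
U^b(t,x):=\frac{e^{ib|x|^2/4(1+bt)}}{(1+bt)^{d/2}}\,U\Big(\frac t{1+bt},\frac x{1+bt}\Big).
\end{equation}
Suppose that $U$ exists on $[0,+\infty)$ and $b>0$. The $L^p_{t,x}$ norm of $U^b$ on $[0,+\infty)$ equals that of $U$ on $[0,1/b]$, so $U^b$ scatters forward. Also $U^b(0)=e^{ib|x|^2/4}U(0)\to U(0)$ in $L^2_x$ as $b\to0$. Hence there are scattering chains with data $U(0)$, of length one and arbitrarily small size. This classical observation says nothing about solutions which blow up in finite time.
\end{example}

\begin{theorem}[Blowup is removed by small jumps]\label{jumps}
Let $d\ge1$ and $V\in\V_c$ (for instance $V=0$). For every $t_0\in\R$, $u_0\in L^2_x(\R^d)$ and $\eps>0$ there is a scattering chain with data $u_0$ at time $t_0$, of size at most $\eps$ and length at most $C_dM(u_0)$. Here $C_d$ depends only on $d$.
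\end{theorem}

The fact that the length does not depend on $\eps$ has a dynamical consequence. Call a non-empty set $\Omega\subset L^2_x$ \emph{Lyapunov stable} if for every $\eps>0$ there is $\delta>0$ with the following property: any solution of the unperturbed equation which starts within $\delta$ of $\Omega$ stays within $\eps$ of $\Omega$ throughout its forward lifespan.

\begin{corollary}[No stable trapping at any mass]\label{lyap}
Let $\mathcal S\subset L^2_x(\R^d)$ be the set of data which scatter forward under the unperturbed equation. Then every Lyapunov stable set $\Omega$ satisfies $\dist(\Omega,\mathcal S)=0$.
\end{corollary}

No compactness or symmetry is required of $\Omega$. For instance, it may be any family of blowup trajectories or bound states, together with all their translates and dilates.

\subsection{Semi-Strichartz solutions}

Let $d\ge4$ and $V=0$. We recall from \cite{tao} that if a solution $u$ blows up at a time $T$, then $u(t)$ has a weak limit $u^*$ as $t\to T^-$, and $M(u^*)\le M(u)-\eps_d$ for some $\eps_d>0$. The semi-Strichartz solution restarts from $u^*$ at time $T$. After finitely many restarts it is defined for all later times. Although this procedure discards mass, it is a limit of mass-conserving evolutions without singularities.

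\begin{theorem}[Approximation of semi-Strichartz solutions]\label{semi}
Let $d\ge4$, and let $u$ be the semi-Strichartz solution with $u(0)=u_0\in L^2_x(\R^d)$. Then there are pairs $(u_{0,n},V_n)\in\G$ converging to $(u_0,0)$ whose solutions converge strongly to $u$ in $L^2_\loc([0,+\infty)\times\R^d)$.
\end{theorem}

\subsection{Outline of the argument}

The proofs use no classification of blowup profiles and no spectral information. Section \ref{pert-sec} collects the perturbation theory that we need. In Section \ref{bubble-sec} we show that every finite energy blowup contains a bubble which, on its own time scale, lives forever. The one obstruction is self-similar blowup. For the unperturbed equation this was excluded by Kwak and Kwon \cite{kk}. We need the case with a potential, so we give a proof; like \cite{kk}, we draw on the Carleman inequalities of Ionescu and Kenig \cite{ik}.

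In Section \ref{jump-sec} we disperse the long-lived bubble by the lens of Example \ref{lens}, and treat the rest of the solution by induction on the mass. This proves Theorem \ref{jumps}.

In Section \ref{grating-sec} we remove the jumps. The difficulty is that we have no bound on how sensitive a chain is to perturbations, so each jump must be reproduced to arbitrary precision at a fixed small cost. We store the jump in the initial data, as the envelope of a wave of very high frequency which the rest of the solution does not see. At the right moment a weak diffraction grating brings it down to low frequency. The cost does not depend on the frequency, while the error tends to zero with it. Section \ref{final-sec} completes the proofs.

\section{Perturbation theory}\label{pert-sec}

We write $X\lesssim Y$ for $X\le CY$, and abbreviate the norms of $L^2_x$ and $L^p_{t,x}$ to $\|\cdot\|_2$ and $\|\cdot\|_p$. Set $S:=L^\infty_tL^2_x\cap L^p_{t,x}$ and $\mathcal N:=L^1_tL^2_x+L^{p'}_{t,x}$. The Strichartz inequality \cite{caz} reads
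$$\|u\|_S\lesssim\|u(t_0)\|_2+\|iu_t+\Delta u\|_{\mathcal N}.$$

There is a constant $0<\eta\le M(Q)$, depending only on $d$, such that solutions of mass less than $\eta$ scatter for every $V\in\V$. Indeed, one divides $\R$ into finitely many intervals on which $V$ has small norm, and combines the small data theory with mass conservation. When $V=0$ these solutions satisfy $\|u\|_p\lesssim\|u_0\|_2$.

\begin{lemma}[Stability]\label{stab}
For every $A,\eps>0$ there is $\delta>0$ with the following property. Let $\|V\|_\V\le A$. Suppose that $\tilde v\in S$ obeys \eqref{chain} on $I$, with data $\tilde f$ and with an additional term $e$ inside the integral. Suppose also that
$$\|\tilde v\|_p\le A,\qquad\|e\|_{\mathcal N}+\|f-\tilde f\|_2\le\delta.$$
Then there is a unique chain $v$ on $I$ with data $f$ and the same jumps as $\tilde v$, and $\|v-\tilde v\|_S\le\eps$.
\end{lemma}

\begin{proof}
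The difference $z=v-\tilde v$ has no jumps, and its equation is
$$iz_t+\Delta z=F(\tilde v+z)-F(\tilde v)+Vz-e.$$
So the usual argument (see \cite{tvz}) applies. Divide $I$ into $O_A(1)$ intervals on which $\|\tilde v\|_p$ and $\|V\|_{L^1_tL^\infty_x}$ are small. Solve for $z$ on each in turn by contraction in $S$, using $|F(a)-F(b)|\lesssim|a-b|(|a|+|b|)^{4/d}$.
\end{proof}

Next we recall the profile decomposition. A \emph{frame} $\Gamma=(\lambda,\xi,y,s)\in(0,\infty)\times\R^d\times\R^d\times\R$ acts on functions of spacetime by
$$T_\Gamma U(t,x):=\lambda^{-d/2}e^{ix\cdot\xi-it|\xi|^2}\,U\Big(s+\frac t{\lambda^2},\frac{x-y-2t\xi}\lambda\Big).$$
It acts unitarily on $L^2_x$ by $\Gamma\phi:=(T_\Gamma e^{it\Delta}\phi)(0)$. The map $T_\Gamma$ preserves the unperturbed equation, the $L^p_{t,x}$ norm, and the sizes of jumps.

Two sequences of frames are \emph{orthogonal} if $(\Gamma_n')^{-1}\Gamma_n\to0$ in the weak operator topology. If they are not orthogonal, then a subsequence of $(\Gamma_n')^{-1}\Gamma_n$ converges strongly to a unitary operator. For orthogonal sequences,
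\begin{equation}\label{orth}
\big\||T_{\Gamma_n}U|^\alpha|T_{\Gamma_n'}U'|^{1-\alpha}\big\|_p\to0\qquad(U,U'\in L^p_{t,x},\ 0<\alpha<1).
\end{equation}
These facts, and the formulation of the next result, can be found in \cite{tvz}.

\begin{theorem}[Profile decomposition \cite{mv}, \cite{ck}, \cite{bv}]\label{prof}
Let $r_n$ be bounded in $L^2_x$. After passing to a subsequence, there are finitely or countably many non-zero $\phi^j\in L^2_x$ and pairwise orthogonal sequences of frames $\Gamma^j_n$ such that
$$r_n=\sum_{j\le J}\Gamma^j_n\phi^j+w^J_n,\qquad\lim_{J\to\infty}\limsup_{n\to\infty}\|e^{it\Delta}w^J_n\|_p=0.$$
Moreover $(\Gamma^j_n)^{-1}r_n\wto\phi^j$ and $\sum_jM(\phi^j)\le\limsup_nM(r_n)$. For each $j$, the time parameters $s^j_n$ either vanish identically or tend to $+\infty$ or to $-\infty$.
\end{theorem}

To each profile we attach a \emph{nonlinear profile} $U^j\in L^p_{t,x}$, evolving by the unperturbed equation. If $M(\phi^j)<\eta$, then $U^j$ is the global solution which agrees with $e^{it\Delta}\phi^j$ at the time $\lim_ns^j_n$ (asymptotically, if this time is infinite). For the finitely many remaining profiles we allow jumps, as follows.
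\begin{itemize}
\item If $s^j_n=0$, then $U^j$ is any scattering chain with data $\phi^j$ at time $0$.
\item If $s^j_n\to+\infty$, then $U^j$ is the solution on a half-line $[a,+\infty)$ which is asymptotic to $e^{it\Delta}\phi^j$ at $+\infty$.
\item If $s^j_n\to-\infty$, then on a half-line $(-\infty,a]$ we take the solution asymptotic to $e^{it\Delta}\phi^j$ at $-\infty$. It has mass $M(\phi^j)$. We continue it from time $a$ by any scattering chain.
\end{itemize}
The solutions near $\pm\infty$ exist by the local theory. The existence of the chains is a hypothesis of the next proposition.

\begin{proposition}[Superposition of chains]\label{super}
Let $V\in\V_c$, and let $V_n\to V$ in $\V$. Let $v$ be a scattering chain for $V$ with data $f$ at time $0$. Let $r_n\wto0$ have a profile decomposition, with nonlinear profiles $U^j$.

Then for large $n$ there is a scattering chain $v_n$ for $V_n$ with data $f+r_n$. Its length is at most the sum of the lengths of $v$ and the $U^j$, and likewise for its size. Furthermore $v_n\to v$ in $L^2_\loc([0,+\infty)\times\R^d)$.
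\end{proposition}

\begin{proof}
Since $r_n\wto0$ and $\phi^j\ne0$, each sequence $\Gamma^j_n$ is orthogonal to the identity. Put $U^0_n:=v$ and $U^j_n:=T_{\Gamma^j_n}U^j$ for $j\ge1$. On $[0,+\infty)$ define
$$\tilde v^J_n:=\sum_{j=0}^JU^j_n+e^{it\Delta}w^J_n,$$
where $J$ is large enough to include all profiles of mass at least $\eta$. The jumps of $\tilde v^J_n$ do not depend on $J$. Its data differ from $f+r_n$ by $o(1)$ in $L^2_x$ as $n\to\infty$.

We have $\|U^j\|_p\lesssim\|\phi^j\|_2$ for all but finitely many $j$, and $p>2$. So $\sum_j\|U^j\|_p^p<\infty$. By \eqref{orth}, $\limsup_n\|\tilde v^J_n\|_p$ is therefore bounded independently of $J$.

Up to sign, the error in the equation for $\tilde v^J_n$ is
$$\Big(F(\tilde v^J_n)-\sum_{j=0}^JF(U^j_n)\Big)+V(\tilde v^J_n-v)+(V_n-V)\tilde v^J_n.$$
The last term tends to zero in $L^1_tL^2_x$. In the first two terms, deleting $e^{it\Delta}w^J_n$ costs $O(\|e^{it\Delta}w^J_n\|_p)$ in $L^{p'}_{t,x}$ by H\"older's inequality, with a constant independent of $J$ once $n$ is large. What remains is pointwise
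$$O_J\Big(\sum_{j\ne k}|U^j_n||U^k_n|^{4/d}+\sum_{j\ge1}|V||U^j_n|\Big).$$
This tends to zero in $L^{p'}_{t,x}$ by \eqref{orth}, applied in the second sum with $U'=|V|^{d/4}$.

Lemma \ref{stab} now provides $v_n$, with $\lim_J\limsup_n\|v_n-\tilde v^J_n\|_p=0$. Finally, take $\alpha=2/p$ in \eqref{orth} and let $U'$ be the indicator of a compact set. This shows that $U^j_n\to0$ in $L^2_\loc$ for each $j\ge1$, and the last claim follows.
\end{proof}

\begin{corollary}[Small weakly null waves pass through a chain]\label{transp}
Let $V\in\V_c$, and let $v$ be a chain on $I$ with data $f$. Let $r_n\wto0$ with $M(r_n)\le\eta/2$. Then for large $n$ there is a chain $v_n$ on $I$ with data $f+r_n$ and the same jumps as $v$, and
$$\|v_n-v\|_{L^\infty_tL^2_x}\le\|r_n\|_2+o(1).$$
If $I$ is bounded, the same holds when $r_n$ is instead added to the value of $v$ at the right endpoint.
\end{corollary}

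\begin{proof}
Let $R_n$ solve the unperturbed equation with data $r_n$. These solutions are bounded in $L^p_{t,x}$. Applying Proposition \ref{super} along subsequences, with $v=0$ and $V_n=V=0$, shows that $R_n\to0$ in $L^2_\loc$. It follows that $\||R_n|^\alpha|U|^{1-\alpha}\|_p\to0$ for $0<\alpha<1$, first for $U\in C_c$ and then by density for all $U\in L^p_{t,x}$. Hence
$$F(v+R_n)-F(v)-F(R_n)+VR_n\to0\quad\hbox{in }L^{p'}_{t,x}.$$
Now apply Lemma \ref{stab} to $v+R_n$, and use conservation of mass for $R_n$. The last claim follows by time reversal.
\end{proof}

\section{A long-lived bubble}\label{bubble-sec}

The aim of this section is the following statement.

\begin{proposition}[Every blowup contains a global solution]\label{bubble}
Let $V\in\V_c$, and let $u$ be a solution with $H^1_x$ data which blows up forward at a finite time $T$. Then there are $t_n\to T^-$, $\lambda_n\to0$ and $x_n\in\R^d$ such that
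$$\lambda_n^{d/2}u(t_n,x_n+\lambda_n\,\cdot)\wto U(0)\quad\hbox{in }L^2_x,$$
where $U$ solves the unperturbed equation on all of $[0,+\infty)$ and $M(U)\ge M(Q)$.
\end{proposition}

We shall use the following case of \cite[Theorem 2.1]{ik}. Fix a smooth function $\varphi$ with $\varphi(0)=0$, whose derivative is non-increasing, equals $1$ on $(-\infty,1]$, and vanishes on $[2,+\infty)$. Put $\varphi_L(r):=L\varphi(r/L)$. Thus $\varphi_L$ is bounded above, and $\varphi_L(r)=r$ for $r\le L$.

\begin{theorem}[Carleman inequality \cite{ik}]\label{carleman}
Let $w\in C^0([0,1];L^2_x)$ satisfy $w(0)=w(1)=0$ and $iw_t+\Delta w\in\mathcal N$. Then for every $\beta\ge0$, and every $L$ sufficiently large depending on $\beta$,
$$\|e^{\beta\varphi_L(x_1)}w\|_p\le C_*\|e^{\beta\varphi_L(x_1)}(iw_t+\Delta w)\|_{\mathcal N}.$$
The norms are taken on $[0,1]\times\R^d$, and $C_*$ is independent of $w$, $\beta$ and $L$.
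\end{theorem}

\begin{lemma}[No self-similar solutions; cf.\ \cite{kk}]\label{noself}
Let $U$ solve the unperturbed equation on $(0,+\infty)$, with
$$\|\nabla U(t)\|_2\lesssim t^{-1/2},\qquad\|xU(t)\|_2\lesssim t^{1/2}.$$
Then $U=0$.
\end{lemma}

\begin{proof}
Let $W$ be the transform \eqref{pc} of $U$ with $b=-1$. It is a solution on $(0,1)$. Writing $\tau:=t(1-t)$, we find from the hypotheses that
$$\|xW(t)\|_2\lesssim\tau^{1/2},\qquad\|\nabla W(t)\|_2\lesssim\tau^{-1/2}.$$
In particular $\|W(t)\|_{L^2(|x|>R)}\lesssim_R\tau^{1/2}$ for each $R>0$. Apply the Gagliardo--Nirenberg inequality $\int|f|^p\lesssim\|f\|_2^{4/d}\|\nabla f\|_2^2$ to a cutoff of $W$. This gives
\begin{equation}\label{ext}
\int_0^1\int_{|x|>R}|W|^p\,dx\,dt\lesssim_R\int_0^1\tau^{2/d-1}\,dt<\infty.
\end{equation}

Call $R>0$ \emph{admissible} if $C_*\|W1_{x_1>R}\|_p^{4/d}\le1/2$. We claim that $W$ vanishes on $\{x_1>R\}$ for each admissible $R$. Let $\chi(x_1)$ be smooth, equal to $0$ for $x_1\le R/2$ and to $1$ for $x_1\ge R$. Then $w:=\chi W$ extends to an element of $C^0([0,1];L^2_x)$ which vanishes at both endpoints, and
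$$iw_t+\Delta w=1_{x_1>R}F(w)+G,$$
where
$$G:=1_{x_1\le R}\,\chi F(W)+2\chi'\partial_{x_1}W+\chi''W.$$
The function $G$ is supported in $\{x_1\le R\}$. It lies in $\mathcal N$, by \eqref{ext} and the integrability of $\tau^{-1/2}$. Theorem \ref{carleman} and H\"older's inequality give
$$\|e^{\beta\varphi_L(x_1)}w\|_p\le\tfrac12\|e^{\beta\varphi_L(x_1)}w\|_p+C_*e^{\beta R}\|G\|_{\mathcal N}.$$
The left side is finite because the weight is bounded. Absorbing and letting $L\to\infty$, we obtain $\|e^{\beta(x_1-R)}w\|_p\le2C_*\|G\|_{\mathcal N}$. Letting $\beta\to\infty$ proves the claim.

By \eqref{ext}, all large $R$ are admissible. Also by \eqref{ext}, if $W$ vanishes on $\{x_1>R\}$ for some $R>0$, then some smaller number is admissible. Hence $W$ vanishes on $\{x_1>0\}$. By reflection it vanishes on $\{x_1<0\}$ as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bubble}]
We allow implied constants to depend on $u$ and $V$. By persistence of regularity, $u$ is continuous in $H^1_x$ before time $T$. The norm $\|\nabla u(t)\|_2$ is unbounded, since otherwise the Gagliardo--Nirenberg inequality would put $u$ in $L^p_{t,x}$ up to time $T$.

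For large $n$, let $t_n$ be the first time at which $\|\nabla u(t)\|_2=2^n$. Set
$$\lambda_n:=2^{-n},\qquad L_n:=(t_{n+1}-t_n)/\lambda_n^2.$$
The rescaled local $H^1_x$ theory gives $L_n\gtrsim1$. The energy $E(u):=\int\frac12|\nabla u|^2-\frac1p|u|^p\,dx$ obeys
$$\Big|\frac d{dt}E(u)\Big|\le\|\nabla V(t)\|_{L^\infty_x}\|u\|_2\|\nabla u\|_2.$$
So $E(u(t_n))=O(2^n)$, and $\lambda_n^2E(u(t_n))\to0$.

We recall the compactness theorem of Hmidi and Keraani \cite{hk}. If $f_n$ is bounded in $H^1_x$, $\|\nabla f_n\|_2=1$ and $E(f_n)\to0$, then some translates of a subsequence converge weakly to a function of mass at least $M(Q)$. Hence, along any subsequence of $n$, we may pass to a further subsequence and choose $x_n$ so that
$$u_n(t,x):=\lambda_n^{d/2}u(t_n+\lambda_n^2t,x_n+\lambda_nx)$$
has at time $0$ a weak limit of mass at least $M(Q)$.

The potential in the equation for $u_n$ is $O(\lambda_n^2)$ in $L^\infty_{t,x}$. Consider any compact time interval on which the $u_n$ are bounded in $H^1_x$. There $\partial_tu_n$ is bounded in $H^{-1}_x$. So a subsequence converges in $C^0_tL^2_{x,\loc}$, and weakly in $H^1_x$ at each time. The limit $U$ lies in $L^\infty_tH^1_x\cap C^0_tL^2_x$ and obeys the unperturbed equation, so it is a solution in our sense.

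We have $\|\nabla u_n(t)\|_2\le2$ for $0\le t\le L_n$. So if $L_n$ is unbounded, a diagonal argument produces $U$ on $[0,+\infty)$ and we are done.

Suppose then that $L_n$ is bounded. Summing, we get $T-t_n\sim\lambda_n^2$, and hence $\|\nabla u(t)\|_2\lesssim(T-t)^{-1/2}$. Along a subsequence, $T_n:=(T-t_n)/\lambda_n^2$ converges to some $T_\infty\in(0,\infty)$. We obtain a non-zero limit $U$ on $(-\infty,T_\infty)$ with
\begin{equation}\label{grad}
\|\nabla U(t)\|_2\lesssim(T_\infty-t)^{-1/2}.
\end{equation}

Let $\rho$ be real, compactly supported and Lipschitz. Since $V$ is real, the local conservation of mass gives
$$\Big|\frac d{dt}\|\rho u\|_2^2\Big|\le4\|\nabla\rho\|_{L^\infty_x}\|\rho u\|_2\|\nabla u\|_2.$$
Let $\mu$ be a vague limit point of $|u(t)|^2\,dx$ as $t\to T^-$. Let $\mu_n$ be its image under $x\mapsto(x-x_n)/\lambda_n$. Integrating up to time $T$ and rescaling, we obtain
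\begin{equation}\label{flux}
\|\rho u_n(t)\|_2\le\|\rho\|_{L^2(\mu_n)}+C\|\nabla\rho\|_{L^\infty_x}(T_n-t)^{1/2}.
\end{equation}

Passing to a subsequence, we may assume that $\mu_n$ converges vaguely, and that $x_n$ tends either to infinity or to a point $x_*$. Since $\mu$ is finite, in the first case $\mu(B(x_n,R\lambda_n))\to0$ for every $R$. In the second case $\mu(B(x_n,R\lambda_n)\setminus\{x_*\})\to0$ for every $R$. Either way, the limit of $\mu_n$ is a multiple (possibly zero) of a single Dirac mass $\delta_y$.

Take $\rho(x):=\min(|x-y|,(2R-|x-y|)_+)$ in \eqref{flux}. Letting $n\to\infty$ and then $R\to\infty$ gives
$$\||x-y|U(t)\|_2\lesssim(T_\infty-t)^{1/2}.$$
By this bound and \eqref{grad}, the non-zero solution $\overline{U(T_\infty-t,y+x)}$ satisfies the hypotheses of Lemma \ref{noself}. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{jumps}}\label{jump-sec}

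We take $C_d:=2/\eta$. Write $M:=M(u_0)$. We induct on the integer part of $M/M(Q)$, proving the theorem for all $V\in\V_c$, $t_0$ and $\eps$ at once. Jumps which occur at the same time are merged, which increases neither length nor size.

If $M<\eta$, no jump is needed. Assume that $M\ge\eta$, so that $C_dM\ge2$. We spend one arbitrarily small jump at time $t_0$ to replace $u_0$ by a truncation to bounded frequencies. This does not increase the mass. Let $u$ be the resulting $H^1_x$ solution.

Suppose first that $u$ exists for all $t\ge t_0$. Then we wait until $V$ has switched off and apply Example \ref{lens}. This gives a scattering chain of length at most two and arbitrarily small size.

Suppose instead that $u$ blows up at a time $T$. Take $t_n,\lambda_n,x_n,U$ from Proposition \ref{bubble}. In particular $M\ge M(Q)$, so this case does not arise at the base of the induction. Passing to a subsequence, we have $u(t_n)\wto f$ for some $f\in L^2_x$.

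Let $\Gamma^1_n:=(\lambda_n,0,x_n,0)$ and $\phi^1:=U(0)$. Apply Theorem \ref{prof} to $u(t_n)-f-\Gamma^1_n\phi^1$, and call the profiles $\phi^j$, $j\ge2$. Since $\lambda_n\to0$, this sequence is weakly null, and it remains weakly null after applying $(\Gamma^1_n)^{-1}$. So its frames are orthogonal to $\Gamma^1_n$. We thus obtain a profile decomposition of $r_n:=u(t_n)-f$ with first profile $\phi^1$. Expanding the $L^2_x$ norm gives
\begin{equation}\label{drop}
M(f)+\sum_{j\ge2}M(\phi^j)\le M-M(\phi^1)\le M-M(Q).
\end{equation}

We now choose the chains to be superposed. Since $U$ exists on $[0,+\infty)$, Example \ref{lens} gives a nonlinear profile $U^1$ of length one. By \eqref{drop}, the induction hypothesis with zero potential gives nonlinear profiles $U^j$, $j\ge2$, of length at most $C_dM(\phi^j)$. The induction hypothesis with potential $V(T+\cdot)$ gives a scattering chain $v$ with data $f$, of length at most $C_dM(f)$. Only finitely many of these chains have jumps, and each may be taken of arbitrarily small size.

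Apply Proposition \ref{super} with the potentials $V(t_n+\cdot)\to V(T+\cdot)$. For large $n$ we obtain a scattering chain for $V$ with data $u(t_n)$ at time $t_n$. Precede it by $u$ on $[t_0,t_n)$. The result is a scattering chain with data $u_0$ and arbitrarily small size. Its length is at most
$$1+1+C_d(M-M(Q))\le C_dM,$$
because $\eta\le M(Q)$. This closes the induction. \qed

\section{Replacing jumps by gratings}\label{grating-sec}

We now show that a chain of small size stays close to a true solution for a nearby potential. It is essential that the constants below do not depend on the $L^p_{t,x}$ norm of the chain.

\begin{proposition}[Shadowing]\label{shadow}
Let $B,N\ge1$, and let $\theta>0$ be sufficiently small depending on $B,N,d$. Let $V\in\V_c$. Let $v$ be a scattering chain for $V$ with data $u_0$ at time $0$, where $\|u_0\|_2\le B$. Suppose that $v$ has length at most $N$ and size at most $\theta^2$.

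Then there are $u_0'\in L^2_x$ and $V'\in\V_c$ whose solution $u'$ scatters forward, with
$$\|u_0'-u_0\|_2+\|V'-V\|_\V+\|u'-v\|_{L^\infty_tL^2_x([0,+\infty)\times\R^d)}\lesssim_{B,N}\theta.$$
\end{proposition}

\begin{proof}
A jump at time $0$ can be absorbed into the data. It then suffices to remove the last jump, leaving the other jumps as they are, while changing the data, the potential and the chain by $O_B(\theta)$. The proposition follows by doing this at most $N$ times.

Let the last jump be $g$, at time $t_*>0$. Put $h:=v(t_*^-)$, so that $v(t_*)=h+g$. We have $\|g\|_2\le\theta^2$, and $\|h\|_2\le B+1$ by conservation of mass.

\emph{Step 1: the carrier wave.} Define the Bessel coefficients
\begin{align*}
c_0&:=\frac1{2\pi}\int_0^{2\pi}e^{i\theta\cos s}\,ds=1+O(\theta^2),\\
c_1&:=\frac1{2\pi}\int_0^{2\pi}e^{i\theta\cos s}e^{is}\,ds=\frac{i\theta}2+O(\theta^3).
\end{align*}
Choose $a\in L^2_x$ so that
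\begin{equation}\label{match}
c_0h+c_1a=h+g.
\end{equation}
Then $\|a\|_2\lesssim_B\theta$. For a large integer $K$, set $h_K:=h+e^{iKx_1}a$.

The waves $e^{iKx_1}a$ are small, and weakly null as $K\to\infty$. Apply Corollary \ref{transp} backward from time $t_*$ to the chain $v$ without its last jump. For large $K$ we obtain a chain $v^-$ on $[0,t_*]$ which has the same earlier jumps as $v$ and ends at $v^-(t_*)=h_K$. It stays within $O_B(\theta)$ of $v$ in $L^2_x$. In particular its data are within $O_B(\theta)$ of $u_0$.

\emph{Step 2: the grating.} If $m$ is continuous and periodic and $f\in L^2_x$, then $m(Kx_1)f$ converges weakly to $f$ times the mean of $m$. So by \eqref{match},
$$e^{i\theta\cos(Kx_1)}h_K=h+g+r_K,\qquad r_K\wto0.$$
Also $\|r_K\|_2\le\theta\|h\|_2+\|a\|_2+\|g\|_2\lesssim_B\theta$.

On $[t_*,+\infty)$ the chain $v$ is a solution with data $h+g$. By Corollary \ref{transp}, for large $K$ the solution $v^+$ with
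$$v^+(t_*)=e^{i\theta\cos(Kx_1)}h_K$$
scatters forward and stays within $O_B(\theta)$ of $v$ in $L^2_x$. We now fix $K$ large enough for both steps.

\emph{Step 3: realising the grating by a potential.} Let $\chi\in C^\infty_c(\R^d)$ take values in $[0,1]$ and equal $1$ near the origin. Put
$$\psi(x):=\theta\chi(x/R)\cos(Kx_1).$$
Then $e^{i\psi}h_K\to v^+(t_*)$ in $L^2_x$ as $R\to\infty$. For small $\sigma>0$, let $\Theta(t)$ be smooth and non-decreasing, equal to $0$ for $t\le t_*$ and to $1$ for $t\ge t_*+\sigma$. Define
$$V'(t,x):=V(t,x)-\Theta'(t)\psi(x).$$
Then $V'\in\V_c$ and $\|V'-V\|_\V\le\theta$, whatever the values of $K$, $R$ and $\sigma$.

Fix $R$. For a Schwartz function $\tilde h$, the function $\tilde u(t):=e^{i\Theta(t)\psi}\tilde h$ obeys
$$i\tilde u_t+\Delta\tilde u-F(\tilde u)-V'\tilde u=\Delta\tilde u-F(\tilde u)-V\tilde u.$$
The right side is bounded in $L^2_x$ uniformly in $t$ and $\sigma$. So on $[t_*,t_*+\sigma]$, both its $L^1_tL^2_x$ norm and $\|\tilde u\|_p$ tend to zero with $\sigma$. Take $\tilde h$ close to $h_K$ in $L^2_x$, then $\sigma$ small, and apply Lemma \ref{stab}. We find that the solution $u'$ for the potential $V'$ with $u'(t_*)=h_K$ exists on $[t_*,t_*+\sigma]$, and that
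$$\sup_{t_*\le t\le t_*+\sigma}\|u'(t)-e^{i\Theta(t)\psi}h_K\|_2\to0\quad\hbox{as }\sigma\to0.$$
For small $\sigma$ it follows that $u'$ is within $O_B(\theta)$ of $v$ on this interval.

Moreover, by taking first $R$ large and then $\sigma$ small, we can make $u'(t_*+\sigma)$ as close as we like to $v^+(t_*+\sigma)$. After this time $V'=V$. So Lemma \ref{stab} shows that $u'$ scatters forward and remains within $\theta$ of $v^+$.

Before time $t_*$ we also have $V'=V$. Hence $v^-$ followed by $u'$ is a scattering chain for $V'$ with no jump at $t_*$, as required.
\end{proof}

\section{Proofs of theorems}\label{final-sec}

\subsection{Proof of Theorem \ref{main}}

Let $\G^+$ and $\G^-$ be the sets of pairs whose solutions scatter forward and backward respectively. Suppose that $u$ is the solution for a pair $(u_0,V)\in\G^+$. Then $u$ obeys the equation with any other potential $V'$ up to the error $(V-V')u$, whose $L^1_tL^2_x$ norm is at most $\|V-V'\|_\V\|u_0\|_2$. So $\G^+$ is open by Lemma \ref{stab}.

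To prove density, it is enough to approximate a pair $(u_0,V)$ with $V\in\V_c$. For each $\theta>0$, Theorem \ref{jumps} gives a scattering chain of size at most $\theta^2$, whose length is bounded independently of $\theta$. Proposition \ref{shadow} then gives an element of $\G^+$ within $O(\theta)$ of $(u_0,V)$. Thus $\G^+$ is dense. By time reversal $\G^-$ is also open and dense, and hence so is $\G=\G^+\cap\G^-$.

For the second claim, let $B_1,B_2,\dots$ be a countable base of open balls in $L^2_x$. Let $\V_k$ be the projection of $\G\cap(B_k\times\V)$ to $\V$. Each $\V_k$ is open and dense, so $\bigcap_k\V_k$ is a dense $G_\delta$ set by the Baire category theorem. If $V$ lies in this intersection, then the open set $\{u_0:(u_0,V)\in\G\}$ meets every $B_k$, and is therefore dense. \qed

\subsection{Proof of Corollary \ref{lyap}}

Fix $u_0\in\Omega$, an integer $N\ge C_dM(u_0)$, and $\eps>0$. Put $\eps_N:=\eps$. For $k=N,\dots,1$, choose $0<\eps_{k-1}\le\eps_k/2$ so that solutions starting within $\eps_{k-1}$ of $\Omega$ stay within $\eps_k/2$ of $\Omega$.

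Take a scattering chain for $V=0$ with data $u_0$, of length at most $N$ and size at most $\eps_0$. By induction on $k$, just after its $k$th jump it is within $\eps_k$ of $\Omega$. After its last jump it lies in $\mathcal S$. Thus $\dist(\Omega,\mathcal S)\le\eps$. \qed

\subsection{Proof of Theorem \ref{semi}}

We first show that $u$ is an $L^2_\loc$ limit of scattering chains for $V=0$ with data $u_0$, whose lengths are at most $C_dM(u_0)$ and whose sizes tend to zero. We induct on the number of restarts of $u$.

Suppose that there are no restarts. If $M(u_0)<\eta$, we use $u$ itself. Otherwise we use the chains $u^b$ of Example \ref{lens}. By \eqref{pc}, they converge to $u$ in $L^2_x$, locally uniformly in time, as $b\to0$.

Now let $T$ be the first blowup time, with weak limit $u^*$. The induction hypothesis gives a scattering chain $v$ with data $u^*$ at time $T$, of length at most $C_dM(u^*)$. We may take its size as small as we like, and take it as close to $u$ as we like in $L^2_\loc([T,+\infty)\times\R^d)$.

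Let $t_n\to T^-$, and take a profile decomposition of the weakly null sequence $u(t_n)-u^*$. The profiles have total mass at most $M(u_0)-M(u^*)$. By Theorem \ref{jumps}, they have nonlinear profiles of arbitrarily small total size, and of total length at most $C_d(M(u_0)-M(u^*))$.

Proposition \ref{super} now gives scattering chains with data $u(t_n)$ at time $t_n$, of length at most $C_dM(u_0)$. Precede them by $u$ on $[0,t_n)$. Since $t_n\to T$ and the masses are bounded, the resulting chains converge in $L^2_\loc$ to the function equal to $u$ before time $T$ and to $v$ afterwards. A diagonal argument closes the induction.

Applying Proposition \ref{shadow} to these chains gives pairs in $\G^+$ which tend to $(u_0,0)$, and whose solutions tend to $u$ in $L^2_\loc$. Finally $\G$ is dense, and by Lemma \ref{stab} the forward solution depends continuously on the pair in $\G^+$. So the pairs may be taken in $\G$. \qed

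\begin{thebibliography}{99}

\bibitem{brz} V. Barbu, M. R\"ockner, D. Zhang, \emph{Stochastic nonlinear Schr\"odinger equations: no blow-up in the non-conservative case}, J. Differential Equations \textbf{263} (2017).

\bibitem{bv} P. B\'egout, A. Vargas, \emph{Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation}, Trans. Amer. Math. Soc. \textbf{359} (2007).

\bibitem{bowa} J. Bourgain, W. Wang, \emph{Construction of blowup solutions for the nonlinear Schr\"odinger equation with critical nonlinearity}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{25} (1997).

\bibitem{ck} R. Carles, S. Keraani, \emph{On the role of quadratic oscillations in nonlinear Schr\"odinger equations II. The $L^2$-critical case}, Trans. Amer. Math. Soc. \textbf{359} (2007).

\bibitem{caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

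\bibitem{chr} D. Christodoulou, \emph{The instability of naked singularities in the gravitational collapse of a scalar field}, Ann. of Math. \textbf{149} (1999).

\bibitem{cr} J. Colliander, P. Rapha\"el, \emph{Rough blowup solutions to the $L^2$ critical NLS}, Math. Ann. \textbf{345} (2009).

\bibitem{dodson} B. Dodson, \emph{Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state}, Adv. Math. \textbf{285} (2015).

\bibitem{fm} C. Fan, D. Mendelson, \emph{Construction of $L^2$ log-log blowup solutions for the mass critical nonlinear Schr\"odinger equation}, arXiv:2010.07821.

\bibitem{fur} A. V. Fursikov, \emph{Control problems and theorems concerning the unique solvability of a mixed boundary value problem for the three-dimensional Navier--Stokes and Euler equations}, Mat. Sb. \textbf{115} (1981).

\bibitem{glassey} R. T. Glassey, \emph{On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations}, J. Math. Phys. \textbf{18} (1977).

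\bibitem{hk} T. Hmidi, S. Keraani, \emph{Blowup theory for the critical nonlinear Schr\"odinger equations revisited}, Int. Math. Res. Not. (2005), no. 46.

\bibitem{ik} A. D. Ionescu, C. E. Kenig, \emph{$L^p$ Carleman inequalities and uniqueness of solutions of nonlinear Schr\"odinger equations}, Acta Math. \textbf{193} (2004).

\bibitem{kk} B. Kwak, S. Kwon, \emph{A universal bound on the blow-up rate for the focusing mass-critical nonlinear Schr\"odinger equation}, arXiv:2602.21968.

\bibitem{mmsz} Z. Ma, C. Miao, Y. Song, J. Zheng, \emph{Rough log-log blowup solutions to mass-critical NLS in higher dimensions $d\ge3$}, arXiv:2609.29818.

\bibitem{mr} F. Merle, P. Rapha\"el, \emph{On a sharp lower bound on the blow-up rate for the $L^2$ critical nonlinear Schr\"odinger equation}, J. Amer. Math. Soc. \textbf{19} (2006).

\bibitem{mrs} F. Merle, P. Rapha\"el, J. Szeftel, \emph{The instability of Bourgain--Wang solutions for the $L^2$ critical NLS}, Amer. J. Math. \textbf{135} (2013).

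\bibitem{mv} F. Merle, L. Vega, \emph{Compactness at blow-up time for $L^2$ solutions of the critical nonlinear Schr\"odinger equation in 2D}, Int. Math. Res. Not. (1998), no. 8.

\bibitem{raphael} P. Rapha\"el, \emph{Stability of the log-log bound for blow up solutions to the critical non linear Schr\"odinger equation}, Math. Ann. \textbf{331} (2005).

\bibitem{tao} T. Tao, \emph{Global existence and uniqueness results for weak solutions of the focusing mass-critical nonlinear Schr\"odinger equation}, Anal. PDE \textbf{2} (2009).

\bibitem{tvz} T. Tao, M. Visan, X. Zhang, \emph{Minimal-mass blowup solutions of the mass-critical NLS}, Forum Math. \textbf{20} (2008).

\bibitem{weinstein} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. \textbf{87} (1983).

\bibitem{zhang} L. Zhang, \emph{Mass decomposition at finite-time blow-up for the focusing mass-critical nonlinear Schr\"odinger equation}, arXiv:2612.14629.

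\end{thebibliography}

\end{document}
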